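\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\kpp}{kpp}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Finite simple groups have almost logarithmically many\\ classes of $p$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

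\begin{document}
\maketitle

\begin{abstract}
Suppose that a finite nonabelian simple group $T$ has at most $m\ge3$ $\Aut(T)$-classes of $p$-elements for every prime $p$. Giudici, Morgan and Praeger showed that $|T|$ is bounded in terms of $m$. We prove that $\log|T|=O(m(\log\log m)^2)$, and that $\log|T|=O(\sqrt m)$ outside three families of rank one. We then consider arbitrary finite groups $G$ with at most $m$ conjugacy classes of $p$-elements for every $p$, and show that the largest value of $\log|G|$ equals, up to a factor $m^{2+o(1)}$, the size of an explicit set of primes. We also prove that every finite group $G$ has at least $(\log|G|)^{2/3-o(1)}$ classes of elements of prime power order.
\end{abstract}

\section{Introduction}

By a theorem of Landau, only finitely many finite groups have a given number of conjugacy classes. Pyber \cite{Py} gave a lower bound for this number which is almost logarithmic in the order of the group. H\'ethelyi and K\"ulshammer \cite{HK} showed that Landau's conclusion survives when only elements of prime power order are counted. For a finite nonabelian simple group $T$, Giudici, Morgan and Praeger \cite{GMP} showed that one prime at a time is enough. Put
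\[
m(T)=\max_{\text{primes } s}m_s(T),\quad\text{where}\quad m_s(T)=\#\{\Aut(T)\text{-classes of $s$-elements of }T\},
\]
the identity being counted. They proved that $|T|\le f(m(T))$ for some function $f$, and applied this to covering subgroups in \cite{GMP2}. The function recorded in \cite[Remark 4.3]{GMP} has $\log f(m)=\exp(O(m\log m))$, and they suggest that it might be improved. We make $\log f(m)$ almost linear.

\begin{thm}\label{t:main}
There is an absolute constant $c$ such that, if $T$ is a finite nonabelian simple group and $m\ge\max\{3,m(T)\}$, then
\[
|T|\le\exp\big(c\,m(\log\log m)^2\big).
\]
Moreover,
\begin{enumerate}[$(a)$]
\item if $T$ is not isomorphic to $\PSL(2,q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, then $|T|\le\exp(c\sqrt m)$;
\item if $T$ is one of these groups and $q=p^a$ with $p$ prime, then $|T|\le\exp\big(c\,(a/\phi(a))^2m\big)$, where $\phi$ is Euler's function.
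\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
There is an absolute constant $c>0$ such that every finite nonabelian simple group $T$ has, for some prime $s$, at least $c\log|T|/(\log\log\log|T|)^2$ $\Aut(T)$-classes of $s$-elements.
\end{cor}

The theorem of \cite{GMP} has been extended in two directions, and we give quantitative forms of both extensions. First, Anzanello and Spiga \cite{AS} proved that elements of prime order suffice to bound $|T|$, without giving an explicit function.

\begin{thm}\label{t:prime}
There is an absolute constant $c$ such that, if $m\ge3$ and a finite nonabelian simple group $T$ has at most $m$ $\Aut(T)$-classes of elements of order $s$ for every prime $s$, then $\log\log|T|\le c\sqrt{m\log m}$.
\end{thm}

Secondly, for a finite group $G$ let $k_s(G)$ be the number of conjugacy classes of $s$-elements, including the identity, and put $\kappa(G)=\max_sk_s(G)$. \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion \cite{CKMS} proved that $|G|$ is bounded in terms of $\kappa(G)$. Already for soluble groups their bound is a tower of $23$ exponentials. We identify the best possible bound. For an integer $m\ge3$ let $L_m=\mathrm{lcm}(1,\dots,m)$, and put
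\begin{align*}
\Lambda(m)&=\sup\{\log|G| : G\text{ a finite group},\ \kappa(G)\le m\},\\
\calP(m)&=\{\text{primes of the form } jz+1 : 1\le j\le m-1,\ z\text{ divides }L_m\}.
\end{align*}

\begin{thm}\label{t:general}
There is an absolute constant $c$ such that, for all $m\ge3$,
\[
(\log2)\,|\calP(m)|\le\Lambda(m)\le m^2\exp\big(c\sqrt{\log m}\big)\,|\calP(m)|.
\]
The lower bound is given by a metacyclic group.
\end{thm}

\begin{cor}\label{c:general}
For large $m$ we have $m^{3.3}\le\Lambda(m)\le2^{\pi(m)+O(\sqrt m)}$, where $\pi(m)$ is the number of primes up to $m$. Hence, as $|G|\to\infty$,
\[
\kappa(G)\ge\Big(\frac1{\log2}-o(1)\Big)\log\log|G|\cdot\log\log\log|G|.
\]
\end{cor}

So Theorem~\ref{t:main} does not extend to all finite groups, although a slightly weaker form holds for all chief factors (Proposition~\ref{p:chief}). The same method gives a bound of Pyber's type in the theorem of H\'ethelyi and K\"ulshammer. Let $\kpp(G)=1+\sum_s(k_s(G)-1)$ be the number of classes of elements of prime power order.

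\begin{thm}\label{t:kpp}
There is an absolute constant $c$ such that $\log|G|\le k^{3/2}\exp(c\sqrt{\log k})$ for every nontrivial finite group $G$, where $k=\kpp(G)$. Thus $\kpp(G)\ge(\log|G|)^{2/3-o(1)}$.
\end{thm}

All these results depend on the classification of finite simple groups. Section~\ref{s:prep} contains the arithmetic and some elementary facts about classes. Sections~\ref{s:alt} and~\ref{s:lie} deal with the alternating groups and the groups of Lie type, and Section~\ref{s:simple} completes the proofs for simple groups. We bound chief factors in Section~\ref{s:chief} and treat arbitrary groups in Section~\ref{s:general}.

\subsection{Commentary on the bounds}

The idea of combining unipotent classes with the Sylow subgroups of a torus comes from \cite{GMP}. There the relevant primes are counted using the divisors of a multiple of $m!$. We use instead that they lie in a short initial segment of an arithmetic progression, and we work with tori of large rank. For arbitrary groups we count orbits on chief factors, as in the work of Pyber \cite{Py} and Keller \cite{Ke}.

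\begin{remark}
One would like to have $|T|\le c^{m(T)}$. Theorem~\ref{t:main} gives this except for the groups in (b) with $a/\phi(a)$ large, and for those we have not been able to remove the factor $(\log\log m)^2$. To go beyond it, to $\log|T|=o(m(T))$, would require new number theory. Indeed, if $p\ge5$ is a prime with $p^2-1=L_y$, then $T=\PSL(2,p)$ has $m(T)\le y$ and $\log|T|\sim3y/2$, and we know no proof that this equation has only finitely many solutions.

On the other hand, $f$ cannot be a polynomial. Let $T=\PSL(2,2^a)$, where $a$ is the product of the first $j$ primes. For odd $s$, a nontrivial Sylow $s$-subgroup has order at most $2a\Phi_d(2)\le2a\cdot3^{\phi(2a)}$, where $d$ is the order of $2$ modulo $s$ and $\Phi_d$ is the cyclotomic polynomial. As $m_2(T)=2$ and $\phi(2a)=o(a)$, we get $m(T)=|T|^{o(1)}$ as $j\to\infty$.
\end{remark}

\begin{remark}
A recent preprint \cite{OAI} on smooth shifted primes implies that $|\calP(m)|$ grows faster than every power of $m$ (see Lemma~\ref{l:P}). Granting that result, which is used nowhere else, Theorem~\ref{t:general} gives
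\[
\Lambda(m)=|\calP(m)|^{1+o(1)}.
\]
The usual heuristics for primes predict that $|\calP(m)|=2^{(1+o(1))\pi(m)}$. By Theorem~\ref{t:general}, this prediction would make the constant $1/\log2$ in Corollary~\ref{c:general} optimal. We do not prove it. A similar prediction would make the exponent $2/3$ in Theorem~\ref{t:kpp} optimal; see Remark~\ref{r:kpp}.
\end{remark}

\section{Preparatory lemmas}\label{s:prep}

\begin{notn}
Logarithms are natural unless a base is shown. The letter $c$ stands for a positive absolute constant, not always the same, and $x\ll y$ means $x\le cy$. We write $n_s$ for the largest power of the prime $s$ dividing $n$, and $Z_n$ for a cyclic group of order $n$.
\end{notn}

We use the standard estimate $e/\phi(e)\ll\log\log3e$ and the Brun--Titchmarsh inequality \cite[Theorem 2]{MV}: for $M>1$, at most $2Me/(\phi(e)\log M)$ primes up to $Me$ are congruent to $1$ modulo $e$. Its application to cyclotomic values goes back to Stewart \cite{St77}; see also \cite{MS}. Corollary~\ref{c:xie} below is known, and Xie \cite{Xie} proves it with an explicit asymptotic constant for $e\ge3$. We need a version for divisors of cyclotomic values, so we include the argument.

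\begin{lem}\label{l:arith}
Let $r\ge2$ and $e\ge1$ be integers, let $M\ge3$, and let $D$ be a divisor of $\Phi_e(r)$ with $\Phi_e(r)\le M^2eD$.
\begin{enumerate}[$(i)$]
\item If $D_s\le Me$ for all primes $s$, then $e\log r\ll(e/\phi(e))^2M$ and $e/\phi(e)\ll\log\log M$.
\item If $\sum_{s\mid D}D_s\le M^2e$, then $e\log r\ll M(\log M)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega$ be the number of primes dividing $D$. We have
\[
\Phi_e(r)=r^{\phi(e)}\prod_{d\mid e}(1-r^{-d})^{\mu(e/d)}\ge r^{\phi(e)}\prod_{d\ge1}(1-2^{-d})>r^{\phi(e)}/4.
\]
In both cases $D_s\le M^2e$ for all $s$, so
\begin{equation}\label{e:size}
\phi(e)\log r\le\log4+(\omega+1)\log(M^2e).
\end{equation}
A prime divisor of $\Phi_e(r)$ is either congruent to $1$ modulo $e$ or is the largest prime divisor of $e$. The $j$th prime congruent to $1$ modulo $e$ exceeds $je$. Hence $\omega\le M+1$ in case (i), and $\omega(\omega-1)/2\le M^2$ in case (ii). In both cases $\omega\ll M$.

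Now \eqref{e:size} gives $e^{3/4}\ll\phi(e)\ll M\log(Me)\ll e^{1/4}M\log M$. Thus $e\ll(M\log M)^2$, and so $\log(M^2e)\ll\log M$ and $e/\phi(e)\ll\log\log M$. Substituting in \eqref{e:size} proves (ii). In case (i) the Brun--Titchmarsh inequality gives $\omega\le1+2Me/(\phi(e)\log M)$, and then \eqref{e:size} yields $\phi(e)\log r\ll Me/\phi(e)$.
\end{proof}

\begin{cor}\label{c:xie}
If $u=\max_s\Phi_e(r)_s$, then $u\gg\phi(e)^2\log r$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:arith}(i) with $D=\Phi_e(r)$ and $M=\max\{3,u/e\}$. If $M=u/e$ we obtain the claim. If $M=3$, then $e$ and $r$ are bounded and the claim is trivial.
\end{proof}

Call $\delta>0$ \emph{admissible} if, as $x\to\infty$, there are at least $x^{1-o(1)}$ primes $r\le5x$ such that $r-1$ has no prime divisor greater than $x^\delta$. Baker and Harman \cite[Theorem 1]{BH} proved that $0.2961$ is admissible. According to \cite{OAI}, every $\delta>0$ is admissible.

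\begin{lem}\label{l:P}
We have $|\calP(m)|\le2^{\pi(m)+O(\sqrt m)}$. If $\delta$ is admissible, then $|\calP(m)|\ge m^{1/\delta-o(1)}$. In particular $|\calP(m)|\ge m^{3.37}$ for large $m$.
\end{lem}

\begin{proof}
The number of divisors of $L_m$ is at most $2^{\pi(m)}(1+\log_2m)^{\pi(\sqrt m)}$, which gives the upper bound. For the lower bound put $x=m^{1/\delta}$. The sum of the reciprocals of the prime powers $s^b>m$ with $b\ge2$ is $O(m^{-1/2})$. So only $O(x^{1-\delta/2})$ integers up to $5x$ are divisible by such a prime power. Hence $x^{1-o(1)}$ of the primes $r$ in the definition of admissibility satisfy $r-1\mid L_m$, and these lie in $\calP(m)$.
\end{proof}

The next facts are standard; compare \cite{HK} and \cite[Section 2]{CKMS}.

\begin{lem}\label{l:classes}
Let $G$ be a finite group and $s$ a prime.
\begin{enumerate}[$(i)$]
\item If $N\trianglelefteq G$, then $k_s(G/N)\le k_s(G)$, and the inequality is strict if $s$ divides $|N|$. Hence at most $k_s(G)-1$ factors of a chief series have order divisible by $s$.
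\item If $K\le G$ has index $t$, then $k_s(K)-1\le t(k_s(G)-1)$.
\item If $T$ is a nonabelian composition factor of $G$, then $m_s(T)\le k_s(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $s$-element of $G/N$ lifts to an $s$-element of $G$, and if $s$ divides $|N|$ then at least two classes of $s$-elements map to the identity. This gives (i). Each $G$-class is a union of at most $t$ orbits under conjugation by $K$, which gives (ii). For (iii) we may assume by (i) that $T$ is a direct factor of a minimal normal subgroup. An element of $G$ conjugating one nontrivial element of $T$ to another then normalises $T$.
\end{proof}

The following definition lets us treat $\kappa$ and $\kpp$ together.

\begin{defn}
Let $x\ge3$. A family $(n(s))$ of positive integers indexed by the primes is \emph{$x$-bounded} if either $n(s)\le x$ for all $s$, or $1+\sum_s(n(s)-1)\le x^2$. A finite group $G$ is \emph{$x$-bounded} if $(k_s(G))$ is.
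\end{defn}

In either case $n(s)\le x^2$ for all $s$. By Lemma~\ref{l:classes}, if $G$ is $x$-bounded then its quotients are $x$-bounded, its subgroups of index $t$ are $tx$-bounded, and $(m_s(T))$ is $x$-bounded for every nonabelian composition factor $T$.

\section{The alternating groups}\label{s:alt}

\begin{lem}\label{l:alt}
If $T=\Alt(n)$ with $n\ge5$, then $n\le\exp\big(c\sqrt{\log m(T)}\big)$.
\end{lem}

\begin{proof}
As $m(T)\ge2$, we may assume that $n$ is large, so that automorphisms preserve cycle types. Let $j=\lfloor(\log n)/4\rfloor$. Then $j3^j\le\exp(2j)\le\sqrt n$. So for any integers $b_1,\dots,b_j$ in $[0,\sqrt n]$ there is a $3$-element of $T$ with exactly $b_i$ cycles of length $3^i$ for each $i\le j$. Thus $m_3(T)\ge n^{j/2}$, and $\log m(T)\gg(\log n)^2$.
\end{proof}

\section{Finite simple groups of Lie type}\label{s:lie}

Omitting finitely many groups affects only the constants. So we take $T=O^{p'}(X^\sigma)$, where $X$ is a simple algebraic group of adjoint type in characteristic $p$, of rank $\ell$ and with Weyl group $W$, and $\sigma$ is a Steinberg endomorphism in standard form. Let $q=p^a$ be the usual parameter of $T$, so that $\PSU(n,q)$ is defined over $\F_{q^2}$ and $|{}^2B_2(q)|=q^2(q^2+1)(q-1)$. Then $\log|T|\ll\ell^2\log q$.

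We use the following facts from \cite[Sections 2.2--2.5]{GLS}. We have $|X^\sigma:T|\le\ell+1$. The standard Frobenius map $\psi$, which raises root parameters to the $p$th power, preserves $T$. The group $B$ of automorphisms of $T$ induced by $X^\sigma$ and $\psi$ has index at most $6$ in $\Aut(T)$. Finally, a maximally split torus of $X^\sigma$ contains $(Z_{q-1})^{\rho_0}$, where $\rho_0\ge\ell/2$ is the twisted Lie rank of $T$.

The diagonal torus of $\mathrm{PGU}(3,q)$ is $(Z_{q+1})^2$, and $\Phi_{2a}(p)$ divides $q+1$. Accordingly we put
\[
(e,\rho)=\begin{cases}(2a,2)&\text{if }T=\PSU(3,q),\\(a,\rho_0)&\text{otherwise,}\end{cases}
\qquad w=6(\ell+1)|W|.
\]
In all cases $X^\sigma$ has a subgroup $(Z_{\Phi_e(p)})^\rho$ lying in a maximal torus of $X$. Moreover $\rho=1$ only for $\PSL(2,q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$. Since $\rho\ge\ell/2$, and $|W|\le(2\ell)^\ell$ for $\ell\ge9$, we have
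\begin{equation}\label{e:w}
w^{1/\rho}\ll\ell^2.
\end{equation}

Call semisimple elements $x,y\in X$ \emph{equivalent} if $y$ is $X$-conjugate to $x^{p^j}$ for some $j\ge0$. The map $\psi$ acts as the $p$th power map on the standard maximal torus, so $\psi(x)$ is $X$-conjugate to $x^p$. Hence $B$-conjugate semisimple elements of $T$ are equivalent, and
\begin{equation}\label{e:six}
\text{an $\Aut(T)$-class of semisimple elements meets at most six equivalence classes.}
\end{equation}

\begin{lem}\label{l:torus}
If $u$ divides $\Phi_e(p)$, then $T$ has at least $u^\rho/(we)$ $\Aut(T)$-classes of elements of order dividing $u$.
\end{lem}

\begin{proof}
Let $A\cong(Z_u)^\rho$ be a subgroup of $X^\sigma$ lying in a maximal torus of $X$. Elements of a maximal torus which are conjugate in $X$ are conjugate under the Weyl group, and $x^{p^e}=x$ for all $x\in A$. So an equivalence class contains at most $e|W|$ elements of $A$. By \eqref{e:six}, an $\Aut(T)$-class contains at most $6e|W|$ elements of $A\cap T$. Finally $|A\cap T|\ge u^\rho/(\ell+1)$.
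\end{proof}

\begin{lem}\label{l:rank}
We have $\ell\ll(\log m(T))^2$, and $T$ has $\gg\ell$ $\Aut(T)$-classes of elements of order $p$.
\end{lem}

\begin{proof}
We may assume that $\ell\ge9$, so $T$ is classical. Every automorphism is induced by a semilinear map of the natural module, possibly composed with the inverse transpose map in the linear case. So the Jordan type of the unipotent preimage of a $p$-element is an invariant of its $\Aut(T)$-class.

Put $k=\lfloor\ell/2\rfloor$. The classical group covering $T$ contains $\SL(k,q)$. In the linear case this subgroup acts naturally on a $k$-dimensional subspace. In the other cases it acts naturally and dually on a pair of totally singular $k$-dimensional subspaces. It is trivial on a complement. Thus different partitions of $k$ give different $\Aut(T)$-classes of $p$-elements. Each subset of $\{2,\dots,\lfloor\sqrt k\rfloor\}$ has sum at most $k$, so $m_p(T)\ge2^{\lfloor\sqrt k\rfloor-1}$. The partitions with largest part $2$ give $\lfloor k/2\rfloor$ classes of elements of order $p$.
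\end{proof}

\begin{prop}\label{p:lie}
Let $m\ge\max\{3,m(T)\}$.
\begin{enumerate}[$(i)$]
\item If $\rho\ge2$, then $\log|T|\ll\ell^4m^{1/\rho}\ll\sqrt m$.
\item If $\rho=1$, then $\log|T|\ll(a/\phi(a))^2m\ll m(\log\log m)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $u=\max_s\Phi_e(p)_s$. Corollary~\ref{c:xie} gives $u\gg e^{3/2}\log p\ge\sqrt e\log q$. Lemma~\ref{l:torus} gives $u^\rho\le wem$. Since $\rho\ge2$, it follows from \eqref{e:w} that
\[
\log q\ll u/\sqrt e\le u/e^{1/\rho}\le(wm)^{1/\rho}\ll\ell^2m^{1/\rho}.
\]
So $\log|T|\ll\ell^4m^{1/\rho}$. If $\ell\le8$, this is $O(\sqrt m)$. If $\ell\ge9$, then $\rho\ge5$, and by Lemma~\ref{l:rank} it is $O((\log m)^8m^{1/5})$, which is again $O(\sqrt m)$.

(ii) Here $e=a$, $\ell\le2$ and $w\le216$. By Lemma~\ref{l:torus},
\begin{equation}\label{e:rankone}
\Phi_a(p)_s\le216\,a\,m_s(T)\quad\text{for all primes }s.
\end{equation}
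Apply Lemma~\ref{l:arith}(i) with $D=\Phi_a(p)$ and $M=216m$, and use $\log|T|\ll a\log p$.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:prime}}\label{s:simple}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
The sporadic groups affect only the constant. For $T=\Alt(n)$, Lemma~\ref{l:alt} gives $\log|T|\le n^2\ll\sqrt m$. Proposition~\ref{p:lie} covers the groups of Lie type. This proves the theorem.

For the corollary take $m=\max\{3,m(T)\}\le2m(T)$. If $m\le\log|T|$, use $\log\log m\le\log\log\log|T|$ in the theorem. Otherwise the result is immediate, as $\log\log\log|T|>1/3$.
\end{proof}

We record a variant for later use.

\begin{cor}\label{c:bounded}
If $T$ is a finite nonabelian simple group and $(m_s(T))$ is $x$-bounded, then $\log|T|\ll x(\log x)^2$.
\end{cor}

\begin{proof}
We have $m(T)\le x^2$. By Theorem~\ref{t:main} we may therefore assume that $T$ is of Lie type with $\rho=1$, and that $\sum_s(m_s(T)-1)\le x^2$. A prime $s$ dividing $D=\Phi_a(p)$ divides $|T|$, so $m_s(T)\le2(m_s(T)-1)$. Thus \eqref{e:rankone} gives $\sum_{s\mid D}D_s\le432ax^2$. Apply Lemma~\ref{l:arith}(ii) with $M=21x$.
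\end{proof}

For elements of prime order we need two deep estimates. The use of the first in this context is due to Anzanello and Spiga \cite{AS}.
\begin{enumerate}
\item[(S)] (Stewart \cite[Theorem 1.1]{St13}) There is an absolute constant $e_0$ such that, for all primes $p$ and all $e>e_0$, the number $\Phi_e(p)$ has a prime divisor greater than $e\exp(\log e/(104\log\log e))$.
\item[(P)] (Pasten \cite[Corollary 1.5]{Pa}) For large $y$, the number $y(y+1)$ has a prime divisor of size $\gg(\log\log y)^2/\log\log\log y$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:prime}]
For $n\ne6$, the group $T=\Alt(n)$ has $\lfloor n/3\rfloor$ $\Aut(T)$-classes of elements of order $3$, so $\log\log|T|\ll\log m$. We may therefore take $T$ as in Section~\ref{s:lie}. We bound $\ell$, $a$ and $p$ in turn.

Lemma~\ref{l:rank} gives $\ell\ll m$. If $s$ is a prime dividing $\Phi_e(p)$, then $s^\rho\le we(m+1)$ by Lemma~\ref{l:torus}, so $s\ll em^3$ by \eqref{e:w}. By (S), either $e\le e_0$ or $\log e/\log\log e\ll\log m$. Hence $\log a\ll(\log m)^2$.

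To bound $p$ we may assume that $p$ is large. The highest root $\alpha$ is then fixed by the symmetry associated with $\sigma$, so the root subgroups for $\pm\alpha$ generate a $\sigma$-stable subgroup $S$ of type $A_1$. Also $S\cap T$ contains $\SL(2,q)$ or $\PSL(2,q)$. Let $s$ be an odd prime dividing $p^2-1$, and let $x\in S\cap T$ have order $s$. Then $x$ is $S$-conjugate to $\alpha^\vee(\lambda)$ for some $\lambda$ of order $s$. Since $\alpha$ is long, the eigenvalues of $x^i$ on the Lie algebra of $X$ lie in $\{1,\lambda^{\pm i},\lambda^{\pm2i}\}$, and they include $\lambda^{2i}$.

Suppose that $x^i$ and $x^j$ are nontrivial and equivalent. As $p\equiv\pm1\pmod s$ and $x$ is inverted in $S$, they are $X$-conjugate. Hence $2j\equiv\pm i$ or $\pm2i\pmod s$, which leaves at most four values of $j$ for each $i$. By \eqref{e:six}, an $\Aut(T)$-class contains at most $24$ nontrivial elements of $\langle x\rangle$. So every prime divisor of $p^2-1$ is at most $24m+1$. Applying (P) with $y=(p-1)/2$ gives $\log\log p\ll\sqrt{m\log m}$.

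Since $\log|T|\ll\ell^2a\log p$, the three bounds prove the theorem.
\end{proof}

\section{Chief factors}\label{s:chief}

The aim of this section is the following bound.

\begin{prop}\label{p:chief}
If $V$ is a chief factor of an $x$-bounded group, then $\log|V|\le x\exp(c\sqrt{\log x})$.
\end{prop}

We use a theorem of Babai and Pyber \cite[Theorem 1]{BP}: if $k\ge4$ and a permutation group of degree $t$ has no composition factor $\Alt(j)$ with $j>k$, then it has at least $2^{ct/k}$ orbits on subsets.

\begin{lem}\label{l:perm}
If an $x$-bounded group acts on a set of size $t$ with at most $x^2$ orbits on subsets, then $t\le\exp(c\sqrt{\log x})$.
\end{lem}

\begin{proof}
A composition factor $\Alt(j)$ with $j\ge5$ has $m(\Alt(j))\le x^2$. By Lemma~\ref{l:alt} we may apply the theorem of Babai and Pyber with $k\le\exp(c\sqrt{\log x})$. It gives $t\ll k\log x$.
\end{proof}

\begin{lem}\label{l:prim}
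Let $U$ be a finite vector space over a prime field $\F_r$, and let $K\le\GL(U)$ be irreducible and primitive. If $K$ is $y$-bounded and has at most $y^2$ orbits on $U$, then $\log|U|\ll y(\log y)^3$.
\end{lem}

\begin{proof}
Put $n=\dim U$, and note that $|U|\le y^2|K|$. By Clifford's theorem every normal subgroup of $K$ acts homogeneously on $U$. Let $A$ be maximal among the abelian normal subgroups of $K$. Then $A$ spans a field $E\subseteq\End(U)$, of order $r^e$ say, and $A$ is cyclic. The group $K$ acts on $E$ by field automorphisms with kernel $C=C_K(A)$, so $|K:C|\le e$. By maximality, every abelian subgroup of $C$ which is normal in $K$ lies in $A$.

\medskip\noindent\emph{Case $e=n$.}\quad Here $C\le E^\times$, so $C=A$ and $|E^\times:A|\le y^2e$. Hence $D=\gcd(|A|,\Phi_e(r))$ satisfies $\Phi_e(r)\le y^2eD$. Each $K$-class contains at most $e$ elements of $A$, so $D_s\le|A|_s\le e\,k_s(K)$. As $K$ is $y$-bounded, either $D_s\le ye$ for all $s$, or $\sum_{s\mid D}D_s\le2y^2e$. Lemma~\ref{l:arith} with $M=2y$ gives $\log|U|=e\log r\ll y(\log y)^2$.

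\medskip\noindent\emph{Case $e<n$.}\quad Here $e\le n/2$, so $|A|\le|U|^{1/2}$ and
\begin{equation}\label{e:half}
|U|^{1/2}\le y^2n\,|C:A|.
\end{equation}
Let $F$ be the Fitting subgroup of $C$, and let $Y$ be the product of the components of $C$. Then $Z(F)=A$. The generalised Fitting subgroup $FY$ contains its centraliser in $C$, so $C_C(FY)=Z(FY)=A$. Thus $C/A$ embeds in $\Aut_A(F)\times\Aut(Y)$, where $\Aut_A(F)$ is the group of automorphisms of $F$ fixing $A$ pointwise.

If $F$ had class $h\ge3$, then $\gamma_{h-1}(F)$ would be abelian, normal in $K$ and not contained in $Z(F)=A$. So $F'\le A$. Each $g\in F$ is therefore a common eigenvector for the conjugation action of $F$ on the $E$-space $\End_E(U)$, with character $f\mapsto[g,f]$. Different cosets of $A$ give different characters, so coset representatives are linearly independent and $|F:A|\le n^2$. In particular $F/A$ is generated by at most $2\log_2n$ elements. The automorphisms of $F$ that are trivial on both $A$ and $F/A$ correspond to $\Hom(F/A,A)$, which has order at most $n^2$ because $A$ is cyclic. Hence $\log|\Aut_A(F)|\ll(\log n)^2$.

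Let $Y/Z(Y)=T_1\times\dots\times T_j$ with each $T_i$ simple. Since $Y$ acts homogeneously, the irreducible $Y$-constituents of $U\otimes\overline{\F}_r$ are Galois conjugate, and hence faithful. Such a constituent is a tensor product of nontrivial irreducible modules for the $j$ components, so $2^j\le n$. As $Y$ is perfect, $\Aut(Y)$ embeds in $\Aut(Y/Z(Y))$. Finite simple groups are $2$-generated, so $|\Aut(Y)|\le j!\prod_i|T_i|^2$. Each $T_i$ is a composition factor of $K$, and Corollary~\ref{c:bounded} gives
\[
\log|\Aut(Y)|\ll(\log n)^2+y(\log y)^2\log n.
\]

Put $\lambda=\log|U|$, so that $2\le n\le2\lambda$. Then \eqref{e:half} yields $\lambda\ll(\log2\lambda)^2+y(\log y)^2\log2\lambda$, and therefore $\lambda\ll y(\log y)^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:chief}]
Passing to a quotient, we may assume that $V$ is a minimal normal subgroup of the $x$-bounded group $G$.

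Suppose that $V=T^t$ with $T$ nonabelian simple. Every subset of the $t$ factors is the support of a $2$-element of $V$, and conjugate elements have supports in the same $G$-orbit. So $G$ has at most $k_2(G)\le x^2$ orbits on subsets of the factors. Lemma~\ref{l:perm} and Corollary~\ref{c:bounded} now bound $\log|V|=t\log|T|$ as required.

Suppose that $V$ is an elementary abelian $r$-group. Then $G$ has at most $k_r(G)\le x^2$ orbits on $V$. Write $V=U_1\oplus\dots\oplus U_t$, where $G$ permutes the nonzero summands $U_i$ and $t$ is as large as possible. Considering supports as before, we get $t\le\exp(c\sqrt{\log x})$. The stabiliser of $U_1$ has index $t$ and induces an irreducible primitive group $K$ on $U_1$. This group is $tx$-bounded. It has at most $x^2$ orbits on $U_1$, since an element of $G$ mapping one nonzero vector of $U_1$ to another stabilises $U_1$. By Lemma~\ref{l:prim}, $\log|V|=t\log|U_1|\ll t^2x(\log tx)^3$, and the result follows.
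\end{proof}

\section{Proofs of Theorems~\ref{t:general} and~\ref{t:kpp}}\label{s:general}

\begin{proof}[Proof of Theorem~\ref{t:kpp}]
By Lemma~\ref{l:classes}(i), a chief series of $G$ has at most $\sum_s(k_s(G)-1)=k-1$ factors. Apply Proposition~\ref{p:chief} to each of them with $x=\max\{3,\sqrt k\}$.
\end{proof}

For Theorem~\ref{t:general} it remains to control the primes dividing $|G|$. Collins \cite{Co} proved that, for $n\ge71$, a finite subgroup of $\GL(n,\mathbb C)$ has an abelian normal subgroup of index at most $(n+1)!$. Together with Jordan's theorem for $n\le70$, this gives such a subgroup of index at most $(cn)^n$ for every $n$.

\begin{lem}\label{l:primes}
Let $m\ge3$ be an integer and suppose that $\kappa(G)\le m$. Let $r$ be a prime dividing $|G|$ but not dividing the order of any nonabelian chief factor. Then $r\in\calP(m)$ or $r\le m^2\exp(c\sqrt{\log m})$.
\end{lem}

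\begin{proof}
In a chief series of $G$, let $V$ be the highest factor of order divisible by $r$. It is elementary abelian of order $r^n$, where $n\le m\exp(c\sqrt{\log m})$ by Proposition~\ref{p:chief}. The group $H=G/C_G(V)\le\GL(V)$ is irreducible, has order coprime to $r$, and has at most $m$ orbits on $V$.

By coprimality the representation lifts to characteristic zero, so $H$ has an abelian normal subgroup $A$ of index at most $(cn)^n$. Let $R$ be the subalgebra of $\End(V)$ spanned by $A$. By Clifford's theorem, $V$ is a semisimple $A$-module whose irreducible constituents all have the same multiplicity $d$. So $R$ is a direct product of fields, and $V\cong R^d$ as an $R$-module.

\medskip\noindent\emph{Case $d\ge2$.}\quad Here $n\ge2$ and $|A|\le|R|\le r^{n/2}$. Thus $r^n\le m|H|\le m(cn)^nr^{n/2}$, that is, $r\le c^2n^2m^{2/n}$. If $n\le\log m$, this gives $r\ll m(\log m)^2$. Otherwise $m^{2/n}<8$ and $r\ll n^2$. In both cases $r\le m^2\exp(c\sqrt{\log m})$.

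\medskip\noindent\emph{Case $d=1$.}\quad Choose $v\in V$ such that $b\mapsto bv$ is a bijection $R\to V$, and define $\nu:V\to\F_r$ by $\nu(bv)=\det b$. This map is a product of field norms, so it is surjective. For $h\in H$ write $hv=b_hv$ with $b_h\in R$, and put $\chi(h)=\det b_h$. Since $h$ normalises $R$ and $h(bv)=(hbh^{-1})b_hv$, we have
\[
\nu(hu)=\chi(h)\nu(u)\quad\text{for all }u\in V.
\]
As $\nu(v)=1$, it follows that $\chi$ is a homomorphism $H\to\F_r^\times$. Let $z$ be the order of its image. Then $Z_z$ is a quotient of $G$, so $z_s=k_s(Z_z)\le m$ for every prime $s$. Hence $z$ divides $L_m$. Moreover $\nu$ maps the orbits of $H$ on $V$ onto the orbits of $\chi(H)$ on $\F_r$, so $1+(r-1)/z\le m$. Thus $r\in\calP(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Suppose that $\kappa(G)\le m$. By Lemma~\ref{l:classes}(i) and Proposition~\ref{p:chief}, for each prime $s$ the factors of a chief series whose order is divisible by $s$ contribute at most $m^2\exp(c\sqrt{\log m})$ to $\log|G|$. So
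\[
\log|G|\le\omega\,m^2\exp(c\sqrt{\log m}),
\]
where $\omega$ is the number of primes dividing $|G|$. Nonabelian chief factors have even order, so the case $s=2$ shows that at most $m^2\exp(c\sqrt{\log m})$ primes divide the order of such a factor. Lemma~\ref{l:primes} now gives
\[
\omega\le|\calP(m)|+m^2\exp(c\sqrt{\log m}).
\]
By Lemma~\ref{l:P} the right side is $O(|\calP(m)|)$. This proves the upper bound.

For the lower bound, let $N$ be the direct product of the groups $Z_r$ with $r\in\calP(m)$ and $r>m$. Form the metacyclic group $G=N\rtimes Z_{L_m}$, in which a generator of $Z_{L_m}$ acts on $Z_r$ as an automorphism of order $\gcd(r-1,L_m)$. For a prime $s\le m$, a Sylow $s$-subgroup of $G$ has order $(L_m)_s\le m$, so $k_s(G)\le m$. For a prime $r$ dividing $|N|$ we have
\[
k_r(G)=1+\frac{r-1}{\gcd(r-1,L_m)}\le m
\]
by the definition of $\calP(m)$. Thus $\kappa(G)\le m$. Every prime in $\calP(m)$ divides $|G|$, so $|G|\ge2^{|\calP(m)|}$.
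\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:general}]
The bounds on $\Lambda(m)$ follow from Theorem~\ref{t:general} and Lemma~\ref{l:P}. In particular $m=\kappa(G)$ tends to infinity with $|G|$, and the prime number theorem gives $\log\log|G|\le(\log2+o(1))\,m/\log m$. Inverting this inequality gives the last assertion.
\end{proof}

\begin{remark}\label{r:kpp}
Suppose that $r-1$ divides $L_m$ for at least $\exp(m^{1-o(1)})$ primes $r$. This is predicted heuristically but is not known. Use only the $m^2$ largest of these primes in the construction of $N\rtimes Z_{L_m}$ above. The resulting group $G$ has $\kpp(G)\le2m^2$ and $\log|G|\ge m^{3-o(1)}$. So under this hypothesis the exponent in Theorem~\ref{t:kpp} cannot be improved.
\end{remark}

\end{document}
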